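# Small agreeable sets for many players: a polynomial-time algorithm and nearly matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suksompong proved that $n$ players with monotonic preferences over $m$ items always have an agreeable set of size at most $(m+n)/2$. He asked whether such sets can be found efficiently for many players. We give a randomized algorithm, polynomial in both $m$ and $n$, that finds an agreeable set of size at most $m/2+2\sqrt{mn}$. The term $\sqrt{mn}$ is nearly optimal: improving it by a factor $C\cdot4^{\log^* n}$ requires $2^{n^{1-o(1)}}$ queries. For large $n$ and $m\ge Cn\log n$, attaining the existence bound has query complexity $(m/n)^{\Theta(n)}$. When utilities are given by circuits, the problem is UEOPL-hard. All our lower bounds also hold for finding a monochromatic edge in a Kneser graph.

## 1. Introduction

There are $m$ items, forming the set $[m]$, and $n$ players. Player $i$ has a complete and transitive preference $\succeq_i$ on subsets of $[m]$. Preferences are *monotonic*: $S'\succeq_i S$ whenever $S'\supseteq S$. Write $S^c=[m]\setminus S$. A set $T$ is *agreeable* if $T\succeq_i T^c$ for every $i$.

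As in [1], a *query* asks one player to compare two sets. Logarithms have base 2, and $\log^*$ is the iterated logarithm.

### Previous results

Suksompong [1] proved that an agreeable set of size at most $\min\{m,\lfloor (m+n)/2\rfloor\}$ always exists, and that this bound is tight. He gave polynomial-time algorithms for two or three players with responsive preferences, a subclass of monotonic preferences. He asked for efficient algorithms or hardness results for more players. Later work obtained the following.

- Manurangsi and Suksompong [2] reach size $m/2+O(\log m)$ for constantly many responsive players, using only rankings of single items. They also prove hardness of approximating the *smallest* agreeable set of an instance, which is a different task from attaining the worst-case bound.
- Goldberg, Hollender, Igarashi, Manurangsi and Suksompong [3] attain the existence bound in polynomial time for additive utilities, and for monotonic utilities when $n$ is constant.
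- With $\kappa=\lceil (m-n)/2\rceil$, Haviv [4] attains it in randomized time $m^{O(1)}\kappa^{O(\kappa)}$, and in deterministic time polynomial in $\frac m\kappa\binom{m-\kappa-1}{\kappa-1}$. He records the general case as open.

The existence proof uses the Kneser graph $KG(m,\kappa)$. Its vertices are the $\kappa$-subsets of $[m]$, and disjoint sets are adjacent. Its chromatic number is $m-2\kappa+2$ [5]. The *Kneser problem* asks for a monochromatic edge in a coloring with fewer colors.

Deng, Feng and Kulkarni [6] asked whether the Kneser problem is PPA-complete. The analogous problem on Schrijver subgraphs is PPA-complete [7], but Haviv [8] notes that no hardness result is known for the Kneser problem itself.

### New results

Since the existence bound is tight, the remaining question is how small an agreeable set one can find. Our first theorem finds one with $(\frac12+o(1))m$ items for any $n=o(m)$ monotonic players.

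**Theorem 1.** There is a randomized algorithm with expected running time $\mathrm{poly}(m,n)$ that, for any monotonic preferences, always outputs an agreeable set of size at most $m/2+2\sqrt{mn}$.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $r\ge n\ge C$ and $\rho=\sqrt{mn}/r$. Suppose that a randomized algorithm makes at most $Q$ queries and, for all monotonic preferences, finds an agreeable set of size at most $(m+r)/2$ with probability at least $1/2$.

- **(a)** If $\rho\ge C\cdot 4^{\log^* n}$, then $Q\ge 2^{\,n/(C\cdot 3^{\log^* n})}$.
- **(b)** If $\rho\ge C\sqrt{\log n}$, then $Q\ge \rho^{\,n/C}$.

These bounds hold even for subadditive utilities with value queries. They also hold for finding a monochromatic edge in an $n$-coloring of $KG(m,\lceil (m-r)/2\rceil)$ by querying colors.

The bound in (a) is superpolynomial in $m$ already for $n\ge\log^2m$. In that range, the best excess over $m/2$ that polynomially many queries can guarantee is therefore $\sqrt{mn}$, up to a factor $O(4^{\log^*n})$, for $n\le m$.

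**Corollary 3.** For $n\ge C$ and $m\ge C^2n\log n$, finding an agreeable set of size at most $(m+n)/2$ has deterministic and randomized query complexity $(m/n)^{\Theta(n)}$.

*Proof.* The lower bound is Theorem 2(b) with $r=n$. The upper bound is Haviv's deterministic algorithm, since
$$\frac m\kappa\binom{m-\kappa-1}{\kappa-1}=\frac m{m-\kappa}\binom{m-\kappa}{m-2\kappa}\le 2\left(\frac{em}n\right)^n.\qquad\square$$

Hardness persists when the algorithm can inspect the utility functions. The class UEOPL [9] contains, for example, P-matrix linear complementarity and simple stochastic games.

**Theorem 4.** For every fixed $\delta>0$, the following problems are UEOPL-hard, even when $n\le\min\{m^\delta,\sqrt m/32\}$.

- **(a)** Given circuits for $n$ monotonic $\{0,1\}$-valued utilities, find an agreeable set of size at most $m/2+\sqrt m/32$.
- **(b)** Given a circuit that colors $KG(m,\,m/2-\sqrt m/32)$ with $n$ colors, find a monochromatic edge.

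In particular, attaining Suksompong's bound and solving the Kneser problem are both UEOPL-hard.

We do not prove PPA-hardness, and our lower bounds do not cover the subclass of responsive preferences.

### Sources of ideas

The algorithm follows the online tampering approach to computational concentration of measure [10, 11]. Applying that approach separately to each player costs about $n\sqrt m$ extra items. We use a potential that handles all players together.

Lemma 6 adapts the recursion for the private interior point problem [12], and also resembles Cole–Vishkin color reduction [13]. Revealing one hidden object per query is a standard device in optimization lower bounds [14]. Turning color classes into utilities follows [4]. The checkpoints in Section 5 are inspired by the pebbling arguments in [9, 15].

## 2. The algorithm

If $m\le16n$, output $[m]$. Otherwise put $\lambda=\sqrt{n/m}<1/4$.

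Let $f_i(S)=1$ if $S\succeq_iS^c$, and $f_i(S)=0$ otherwise. Each $f_i$ is nondecreasing, can be evaluated with one query, and satisfies $f_i(S)+f_i(S^c)\ge1$.

We build $T$ by deciding the items one at a time. Given the decisions so far, let $q_i$ be the probability that $f_i(T)=1$ if all remaining items are decided by fair coins. Define
$$\Phi=\sum_{i=1}^n\frac1{q_i}.$$
Initially $\Phi\le2n$, and always $\Phi\ge n$. Superscripts $+$ and $-$ denote the values after including or excluding the next item. Put $G=\Phi-\Phi^+\ge0$.

**Lemma 5.** If $\Phi<\infty$ and $G\le1/4$, then
$$\Phi^--\Phi\le\frac12\qquad\text{and}\qquad\frac{\Phi^++\Phi^-}2-\Phi\le2G^2.$$

*Proof.* By monotonicity, $q_i^\pm=q_i(1\pm a_i)$ for some $a_i\in[0,1]$. Then $G=\sum_i g_i$, where $g_i=\frac{a_i}{q_i(1+a_i)}\ge0$. Since $\frac{a_i}{1+a_i}\le g_i\le G$, we have $\frac{1-a_i}{1+a_i}\ge1-2G$. Hence
$$\frac1{q_i^-}-\frac1{q_i}=g_i\,\frac{1+a_i}{1-a_i}\le\frac{g_i}{1-2G}.$$
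Summing gives $\Phi^--\Phi\le G/(1-2G)\le1/2$. The average of the two changes is at most
$$\frac12\left(\frac G{1-2G}-G\right)=\frac{G^2}{1-2G}\le2G^2.\qquad\square$$

*Proof of Theorem 1.* A *trial* processes each item as follows. Compute an estimate $\hat G$ of $G$. If $\hat G>0.9\lambda$, include the item and call the step *forced*. Otherwise decide the item by a fresh fair coin.

Suppose first that every estimate satisfies $|\hat G-G|\le\lambda/10$. A forced step then decreases $\Phi$ by at least $0.8\lambda$. At every other step $G\le\lambda$, so Lemma 5 applies. Thus $\Phi\le2n+m/2\le m$ throughout. At the end, each $q_i$ is positive and lies in $\{0,1\}$, so $T$ is agreeable.

Let $F$ be the number of forced steps. Summing the expected changes of $\Phi$ gives
$$n\le2n-0.8\lambda\,\mathbb E F+2\lambda^2m.$$
Hence $\mathbb EF\le\frac{15}4\sqrt{mn}$, and
$$\mathbb E|T|=\frac m2+\frac{\mathbb EF}2\le\frac m2+\frac{15}8\sqrt{mn}.$$
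Since $m/2+2\sqrt{mn}<m$, Markov's inequality gives $|T|\le m/2+2\sqrt{mn}$ with probability at least $1/(8m)$.

It remains to compute the estimates. While $\Phi\le m$, we have $q_i^+\ge q_i\ge1/m$. Estimating these $2n$ numbers within $1/(40m^3)$ determines each reciprocal within $1/(20m)$. This determines $G$ within $n/(10m)\le\lambda/10$. By Hoeffding's inequality, $O(m^6\log m)$ random completions make each estimate fail with probability at most $1/(32m^3)$. We abort the trial if an estimated probability is zero.

Couple the trial with an ideal one in which every failed estimate is replaced by the true value. The analysis above applies to the ideal trial. There are at most $2m^2$ estimates, so the two trials differ with probability at most $1/(16m)$.

A real trial therefore produces an agreeable set of the required size with probability at least $1/(16m)$. Success can be checked with $n$ queries, and we repeat until it occurs. $\square$

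## 3. Selecting a common interior point

Two nondecreasing sequences $a,b\in[N]^L$ *interleave* if $a_j\le b_{j+1}$ and $b_j\le a_{j+1}$ for all $j<L$.

An *$(N,L,c)$-selector* assigns to each nondecreasing $a\in[N]^L$ an integer $\tau(a)\in[a_1,a_L]$ and a class $\chi(a)\in[c]$, such that
$$a,b\text{ interleave and }\chi(a)=\chi(b)\quad\Longrightarrow\quad\tau(a)=\tau(b).$$

Put $N_0=N$ and $N_{d+1}=\lfloor\log N_d\rfloor+1$. Then $N_d\le2$ for all $d\ge\log^*N+O(1)$.

**Lemma 6.** For all $N\ge1$ and $d\ge0$, there is an $(N,\,2^dN_d,\,2\cdot3^d)$-selector.

*Proof.* For $d=0$, take $L=N$. Let $\tau(a)$ be the floor of the mean of $a$, and let $\chi(a)$ be the parity of $\tau(a)$. If $a,b$ interleave, then
$$\sum_ja_j-\sum_jb_j\le a_L-b_1<L,$$
and likewise with $a,b$ exchanged. So $|\tau(a)-\tau(b)|\le1$, and equal parity implies equality.

For the induction, it suffices to turn an $(N_1,L,c)$-selector $(\tau',\chi')$ into an $(N,2L,3c)$-selector. Shift the ground set of the former to $\{0,\dots,N_1-1\}$.

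Given a nondecreasing $a\in[N]^{2L}$, form the nested intervals
$$J_i(a)=[a_{L+1-i},\,a_{L+i}],\qquad i=1,\dots,L.$$
Let $h_i(a)$ be the largest $h$ such that $J_i(a)$ contains a multiple of $2^h$. The sequence $h(a)$ is nondecreasing, with entries in $\{0,\dots,N_1-1\}$. Put $H=\tau'(h(a))$.

Since $H\ge h_1(a)$, the interval $J_1(a)$ lies strictly between two consecutive multiples $u$ and $u+2^{H+1}$ of $2^{H+1}$. Since $H\le h_L(a)$, the interval $J_L(a)\supseteq J_1(a)$ contains a multiple of $2^H$. It therefore contains $u+\eta2^H$ for some $\eta\in\{0,1,2\}$. Take the least such $\eta$, and set
$$\tau(a)=u+\eta2^H,\qquad\chi(a)=(\chi'(h(a)),\eta).$$

Suppose that $a,b$ interleave and have the same class. For $i<L$ we have $J_i(a)\subseteq J_{i+1}(b)$ and $J_i(b)\subseteq J_{i+1}(a)$. Thus $h(a),h(b)$ interleave and give the same $H$. The intervals $J_1(a),J_1(b)$ intersect, so they give the same $u$. The values of $\eta$ agree by assumption. Hence $\tau(a)=\tau(b)$. $\square$

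## 4. The query lower bound

For $S\subseteq[m]$, let $x_S\in\{-1,1\}^m$ equal $1$ exactly on $S$. Write $x_S(P)=\sum_{g\in P}x_S(g)$. We say that $S$ *wins* $P$ if $x_S(P)>0$, that is, if $S$ contains a strict majority of $P$. Disjoint sets cannot both win $P$.

**Proposition 7.** Let $n\le r<m$. Suppose that an $(N,L,c)$-selector exists and that $k=\lfloor n/(2c)\rfloor\ge1$. For each of the search problems in Theorem 2, there is a distribution of instances on which every algorithm making fewer than $N$ queries succeeds with probability at most
$$2N^2\left(\frac{36Lr}{\sqrt{mk}}\right)^k.$$

The instance hides a sequence of $N$ random partitions of the items. A set is colored by a part that it wins, in a partition that comes after all those on which the set is nearly balanced. The selector coordinates this choice between disjoint sets. A solution must be nearly balanced on the last partition, whereas each query is likely to expose at most one new partition.

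Put $\kappa=\lceil(m-r)/2\rceil$. Then $0\le m-2\kappa\le r$, and $|T|\le(m+r)/2$ is equivalent to $|T^c|\ge\kappa$.

### 4.1 Random partitions

Fix a partition of $[m]$ into blocks $B_1,\dots,B_k$, each of size at least $m/(2k)$. Draw independent uniform vectors $\sigma_1,\dots,\sigma_N\in\{-1,1\}^m$. The signs of $\sigma_t$ split each block in two, giving $2k$ possibly empty parts $P_{t,1},\dots,P_{t,2k}$. Define
$$\beta_t(S)=\sum_{b=1}^k\Big|\sum_{g\in B_b}\sigma_t(g)x_S(g)\Big|.$$
Clearly
$$\beta_t(S^c)=\beta_t(S),\qquad|\beta_t(S)-\beta_t(S')|\le2|S\triangle S'|.\tag{1}$$

**Lemma 8.**

1. If $|A|=\kappa$ and $\beta_t(A)>r$, then $A$ wins some part $P_{t,p}$.
2. For fixed $S$ and $\theta\ge k$, we have $\Pr[\beta_t(S)\le\theta]\le(12\theta/\sqrt{mk})^k$.

*Proof.* If $A$ wins no part, then
$$\beta_t(A)\le\sum_p|x_A(P_{t,p})|=-x_A([m])=m-2\kappa\le r.$$
This proves the first statement.

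For the second, the $k$ inner sums $Y_b$ defining $\beta_t(S)$ are independent. Each is a sum of $|B_b|$ uniform signs, so it takes any given value with probability at most $|B_b|^{-1/2}\le\sqrt{2k/m}$. Therefore
$$\mathbb E\,e^{-k|Y_b|/\theta}\le\sqrt{\frac{2k}m}\sum_{z\in\mathbb Z}e^{-k|z|/\theta}\le\sqrt{\frac{2k}m}\left(1+\frac{2\theta}k\right)\le\frac{3\sqrt2\,\theta}{\sqrt{mk}}.$$
Markov's inequality bounds the desired probability by $e^k(3\sqrt2\,\theta/\sqrt{mk})^k$, and $3\sqrt2\,e<12$. $\square$

### 4.2 The instance

Let $\theta_j=(2j-1)r$ for $1\le j\le L+1$. For a $\kappa$-set $A$, define its nondecreasing *profile* $a(A)$ by
$$a_j(A)=1+\max\big(\{0\}\cup\{t\in[N]:\beta_t(A)\le\theta_j\}\big),\qquad 1\le j\le L.$$
Call $A$ *exceptional* if $\beta_N(A)\le\theta_L$. Exceptional sets are left uncolored.

If $A$ is not exceptional, then $a(A)\in[N]^L$. Put $t=\tau(a(A))$. Since $t\ge a_1(A)$, we have $\beta_t(A)>\theta_1=r$. By Lemma 8, $A$ wins some $P_{t,p}$. Take the least such $p$, and give $A$ the color $(\chi(a(A)),p)$. There are at most $2kc\le n$ colors, which we identify with distinct players.

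**Lemma 9.** Disjoint nonexceptional $\kappa$-sets have different colors.

*Proof.* If $A,A'$ are disjoint, then $|A^c\triangle A'|=m-2\kappa\le r$. By (1), $|\beta_t(A)-\beta_t(A')|\le2r$ for every $t$. Their profiles therefore interleave. If their colors agreed, the selector would give them the same $t$, and both would win the same part $P_{t,p}$. This is impossible. $\square$

Define monotonic utilities by
$$u_i(S)=\begin{cases}1&\text{if }|S|>m-\kappa\text{, or }S\text{ contains a }\kappa\text{-set of color }i,\\0&\text{otherwise.}\end{cases}$$
We never have $u_i(S)=u_i(S^c)=1$. Indeed, both sets would have size at least $\kappa$, hence at most $m-\kappa$. Both would then contain sets of color $i$, contradicting Lemma 9.

For any $S\subseteq[m]$, define
$$\operatorname{depth}(S)=\max\big(\{0\}\cup\{t\in[N]:\beta_t(S)\le\theta_{L+1}\}\big).$$
By (1), if $|S|\le m-\kappa$ and $A\subseteq S$ is a $\kappa$-set, then
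$$\beta_t(A)>\theta_L\quad\text{for every }t>\operatorname{depth}(S).\tag{2}$$

**Lemma 10.** Every agreeable set $T$ with $|T^c|\ge\kappa$ has depth $N$.

*Proof.* Suppose that $\operatorname{depth}(T)=\operatorname{depth}(T^c)<N$. If $|T^c|>m-\kappa$, then $u_i(T^c)=1$ for all $i$. Otherwise, (2) shows that any $\kappa$-subset of $T^c$ is nonexceptional, and so has some color $i$. In either case $u_i(T^c)=1$ for some $i$. Then $u_i(T)=0$, so $T$ is not agreeable. $\square$

**Lemma 11.** For each $j\in[N]$, there is a function $U_j$ such that, whenever $\operatorname{depth}(S)<j$,
$$(u_1(S),\dots,u_n(S))=U_j(S,\sigma_1,\dots,\sigma_j).$$

*Proof.* If $|S|<\kappa$ or $|S|>m-\kappa$, the size determines the utilities. Otherwise, let $A$ be any $\kappa$-subset of $S$. By (2), its profile can be computed by taking the maxima over $t<j$ only. All profile entries are then at most $j$, so the color of $A$ can be computed from $\sigma_1,\dots,\sigma_j$. These colors determine the utilities of $S$. Let $U_j$ carry out this computation, with an arbitrary output if it fails. $\square$

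### 4.3 Proof of Proposition 7

By averaging over its coins, we may assume that the algorithm is a deterministic decision tree of depth $N-1$. We strengthen the oracle so that a query reveals all $n$ utilities of both queried sets. We regard the output as query number $N$.

Consider a simulated run in which query $j$ is answered using $U_j$. In this run, the sets in query $j$ depend only on $\sigma_1,\dots,\sigma_{j-1}$. They are thus independent of $\sigma_t$ for every $t\ge j$.

We have $k\le\theta_{L+1}\le3Lr$. By Lemma 8 and a union bound, the probability that some query $j$ contains a set of depth at least $j$ is at most
$$2N^2\left(\frac{36Lr}{\sqrt{mk}}\right)^k.$$
Outside this event, Lemma 11 shows inductively that the simulated run equals the true run. The output then has depth less than $N$, so by Lemma 10 it is not a solution.

For subadditive utilities, add $1$ to $u_i(S)$ for every nonempty $S$. The result is monotonic, and it is subadditive because nonempty sets have value $1$ or $2$. The oracle reveals the same information, and the strict preference in the proof of Lemma 10 is preserved.

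For the Kneser problem, give all exceptional sets color $1$. By Lemma 9, every monochromatic edge has an exceptional endpoint, which has depth $N$. The proof of Lemma 11 computes the color of any $\kappa$-set of depth less than $j$ from $\sigma_1,\dots,\sigma_j$. The same simulation therefore applies. $\square$

### 4.4 Proof of Theorem 2

In both cases $\rho>1$ and $r\ge n$, so $r<m$. The base in Proposition 7 equals $36L\sqrt{n/k}/\rho$.

**(a)** Choose $d=\log^*n+O(1)$ so that $N_d\le2$ for all $N\le2^n$. Set
$$c=2\cdot3^d,\qquad k=\lfloor n/(2c)\rfloor,\qquad N=2^k.$$
For large $n$, we have $k\ge\max\{3,\,n/(8\cdot3^d)\}$. Lemma 6 supplies a selector with $L\le2^{d+1}$. The base is at most
$$72\sqrt8\,(2\sqrt3)^d/\rho,$$
which is at most $1/8$ for large $C$, because $2\sqrt3<4$. With fewer than $N$ queries, the success probability is at most $2\cdot4^k8^{-k}<1/2$. Hence $Q\ge2^k$.

**(b)** Take $d=3$, $c=54$, $k=\lfloor n/108\rfloor$ and $N=\lceil\rho^{k/8}\rceil$. Then $N_2=O(\log n+\log\log\rho)$. Since $\log n\le\rho^2$, Lemma 6 gives $L=8N_3=O(\log\rho)$. For large $C$, the base is therefore at most $\rho^{-1/2}$. With fewer than $N$ queries, the success probability is at most $8\rho^{k/4}\rho^{-k/2}<1/2$. Hence $Q\ge\rho^{k/8}$.

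Both conclusions imply the stated bounds when $C$ is large enough. $\square$

## 5. Hardness for circuits

We now replace the hidden sequence by the line of a UniqueEOPL instance, and the random partitions by an explicit family of sets.

### 5.1 Records

UEOPL is the class of problems reducible in polynomial time to the following problem, UniqueEOPL [9]. The input consists of circuits $\mathsf S,\mathsf P$ mapping bit strings of a fixed length to strings of that length, and a circuit $V$ with values in $\{0,\dots,2^w-1\}$. They satisfy $\mathsf P(0)=0\ne\mathsf S(0)$ and $V(0)=0$. A *solution* is any of the following:

- **(U1)** $z$ with $\mathsf P(\mathsf S(z))\ne z$.
- **(UV1)** $z\ne\mathsf S(z)$ with $\mathsf P(\mathsf S(z))=z$ and $V(\mathsf S(z))\le V(z)$.
- **(UV2)** $z\ne0$ with $\mathsf S(\mathsf P(z))\ne z$.
- **(UV3)** Distinct $z,z'$, neither fixed by $\mathsf S$, with $V(z)=V(z')$ or $V(z)<V(z')<V(\mathsf S(z))$.

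Say that $z$ is *valid at time $t$* if $V(z)<t\le V(\mathsf S(z))$. We may assume that $0$ is valid at time $1$, since otherwise it is a solution. Two distinct strings valid at the same time form a solution of type (UV3), in one of the two orders.

Given $z$ valid at time $t$, we can efficiently find either a solution or a string valid at time $t+1$. To see this, let $y=\mathsf S(z)\ne z$. If neither $z$ nor $y$ is valid at time $t+1$, then $V(\mathsf S(y))\le V(y)=t$. If moreover neither is a solution of type (U1), then $\mathsf P(\mathsf S(y))=y\ne z=\mathsf P(y)$. Thus $\mathsf S(y)\ne y$, and $y$ has type (UV1).

For $t\ge1$, let
$$K(t)=\{2^j\lfloor t/2^j\rfloor:j\ge0\}\setminus\{0\}.$$
A *record of time $t$* consists of $t$ and, for each $t'\in K(t)$, a string valid at time $t'$. Encode records uniquely as strings in $\{0,1\}^\ell$, where $\ell$ is polynomial in the input length and at least that length. Records can be recognized in polynomial time, and their times are less than $2^w$. Let $v_1$ be the record of time $1$ given by the string $0$.

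The following operations take polynomial time.

- **Truncation.** If $t'\in K(t)$, then $K(t')\subseteq K(t)$. So a record of time $t$ restricts to a record of time $t'$.
- **Extension.** We have $K(t+1)\subseteq K(t)\cup\{t+1\}$. So from a record $v$ of time $t$ we can compute $\operatorname{next}(v)$, which is either a record of time $t+1$ or a solution.
- **Collision.** Two distinct records of the same time yield a solution.

### 5.2 An explicit family

We use the extractors of Guruswami, Umans and Vadhan [16] in the following form. For $2q\le\ell$, there is a polynomial-time map
$$E:\{0,1\}^\ell\times\{0,1\}^{O(\log\ell)}\to\{0,1\}^q$$
with this property: if $z$ is uniform on any set of at least $2^{2q}$ strings and $y$ is an independent uniform seed, then $E(z,y)$ is within total variation distance $1/8$ of uniform.

**Lemma 12.** There is $D=D(\ell)=\ell^{O(1)}$ with the following property. Let $m\ge4$ be a power of two with $8\log m\le\ell$. There are vectors $h_{v,p}\in\{-1,1\}^m$, for $v\in\{0,1\}^\ell$ and $p\in[D]$, each computable in time $\mathrm{poly}(\ell,m)$, such that
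$$\beta_v(S)=\max_p\langle h_{v,p},x_S\rangle$$
satisfies both relations in (1). Moreover, given $S$, all $v$ with $\beta_v(S)\le\sqrt m/2$ can be listed in time $\mathrm{poly}(\ell,m)$.

*Proof.* Identify $[m]$ with the field $\mathbb F_m$. Identify strings of length $q=4\log m$ with polynomials $\pi$ of degree at most three over this field. Let $\xi_\pi(g)$ be the sign determined by the first bit of $\pi(g)$.

For uniform $\pi$, these signs are uniform and four-wise independent. Thus $Z=\langle\xi_\pi,x_S\rangle$ satisfies $\mathbb EZ^2=m$ and $\mathbb EZ^4\le3m^2$. The Paley–Zygmund inequality gives
$$\Pr[|Z|>\sqrt m/2]\ge3/16.$$
Call $z\in\{0,1\}^\ell$ *bad* for $S$ if $|\langle\xi_{E(z,y)},x_S\rangle|\le\sqrt m/2$ for every seed $y$. Since $3/16>1/8$, there are fewer than $2^{2q}=m^8$ bad strings.

Let the vectors $h_{v,p}$ be all the vectors $\pm\xi_{E(z,y)}$, where $y$ is any seed and $z$ is a nonempty prefix of $v$ padded with zeros to length $\ell$. Repeat vectors if necessary so that $D$ depends only on $\ell$. The relations in (1) are immediate.

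We have $\beta_v(S)\le\sqrt m/2$ exactly when all padded prefixes of $v$ are bad. List these $v$ by extending prefixes one bit at a time, discarding any prefix whose padding is not bad. Fewer than $m^8$ prefixes survive at each length. $\square$

### 5.3 The reduction

Take $n=wD$ players, indexed by $(j,p)\in\{0,\dots,w-1\}\times[D]$. Let $m$ be the least power of four that is at least $\max\{n^{1/\delta},(32n)^2\}$. Then $m=\mathrm{poly}(\ell)$, and we may take $\ell$ large enough that $8\log m\le\ell$. Put
$$r=\sqrt m/16,\qquad\kappa=(m-r)/2,\qquad P_{v,p}=\{g:h_{v,p}(g)=1\}.$$
Both $r$ and $\kappa$ are integers. For a $\kappa$-set $A$, we have $2x_A(P_{v,p})=\langle h_{v,p},x_A\rangle-r$. Hence
$$\beta_v(A)>r\quad\Longrightarrow\quad A\text{ wins some }P_{v,p}.\tag{3}$$

For $\theta\le5r$, let $R(S,\theta)$ consist of $v_1$ and all records of the form $\operatorname{next}(v)$, where $v$ is a record with $\beta_v(S)\le\theta$. Let $M(S,\theta)$ be the largest time of a record in $R(S,\theta)$. Since $5r<\sqrt m/2$, Lemma 12 computes both in polynomial time. Both are unchanged when $S$ is replaced by $S^c$.

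Set $u_{j,p}(S)=0$ if $|S|<\kappa$, and $u_{j,p}(S)=1$ if $|S|>m-\kappa$. Otherwise put $s=|S|-\kappa\in[0,r]$. In this case, set $u_{j,p}(S)=1$ exactly when there is a record $v$, whose time $t$ is an odd multiple of $2^j$, such that

1. $v$ is a truncation of a record in $R(S,3r+2s)$, possibly that record itself;
2. $t-2^j<M(S,r+2s)$ and $M(S,3r-2s)<t+2^j$;
3. $S$ wins $P_{v,p}$.

These utilities are computable in polynomial time, so we can construct circuits for them.

They are also monotonic. Adding an item increases $s$ by one and changes each $\beta_v$ by at most two. Thus $R(S,3r+2s)$ and $R(S,r+2s)$ can only grow, while $R(S,3r-2s)$ can only shrink. All three conditions are preserved.

**Lemma 13.** Given a $\kappa$-set $A$, we can find in polynomial time either a solution or a player $(j,p)$ with $u_{j,p}(A)=1$.

*Proof.* Compute $\operatorname{next}(v)$ for every record $v$ with $\beta_v(A)\le3r$. If one of these is a solution, stop.

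Otherwise let $t_1=M(A,r)$ and $t_2=M(A,3r)$, so that $1\le t_1\le t_2$. Choose $t\in[t_1,t_2]$ divisible by the largest possible power $2^j$. Then $t$ is an odd multiple of $2^j$. The numbers $t\pm2^j$ are multiples of $2^{j+1}$, so they lie outside $[t_1,t_2]$. This gives condition 2.

It also gives $t=2^j\lfloor t_2/2^j\rfloor$. We can therefore truncate a record of time $t_2$ in $R(A,3r)$ to a record $v$ of time $t$. This gives condition 1.

If $\beta_v(A)\le r$, then $\operatorname{next}(v)$ would be a record in $R(A,r)$ of time $t+1>t_1$, which is impossible. So (3) supplies $p$ satisfying condition 3. $\square$

**Lemma 14.** Given $S$ and $(j,p)$ with $u_{j,p}(S)=u_{j,p}(S^c)=1$, we can find a solution in polynomial time.

*Proof.* Both sets have size in $[\kappa,m-\kappa]$. Their parameters $s,s'$ satisfy $s+s'=r$. Find witnessing records $v,v'$ for $S,S^c$, of times $t,t'$. By condition 2,
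$$t-2^j<M(S,r+2s)=M(S^c,3r-2s')<t'+2^j.$$
Symmetrically, $t'-2^j<t+2^j$. Hence $|t-t'|<2^{j+1}$. Both times are odd multiples of $2^j$, so $t=t'$.

By condition 3, $v\ne v'$, since $S$ and $S^c$ cannot win the same set. These two distinct records of the same time yield a solution. $\square$

*Proof of Theorem 4.* (a) Let $T$ be agreeable with $|T|\le m-\kappa=m/2+\sqrt m/32$. Apply Lemma 13 to a $\kappa$-subset $A$ of $T^c$. Either we obtain a solution, or we obtain a player with $u_{j,p}(A)=1$. In the second case, monotonicity gives $u_{j,p}(T^c)=1$, and agreeability gives $u_{j,p}(T)=1$. Lemma 14 now yields a solution.

(b) Color each $\kappa$-set by the player returned by Lemma 13. Use a fixed color if the lemma returns a solution. Let $A,A'$ be a monochromatic edge. Either one endpoint yields a solution, or $u_{j,p}(A)=u_{j,p}(A')=1$ for their common color. In the second case, $A'\subseteq A^c$ gives $u_{j,p}(A^c)=1$, and Lemma 14 applies. $\square$
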